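\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The Mahler measure of Gaussian periods from their moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

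\begin{abstract}
Cornelissen, Hokken and Ringeling proved that the height of a Gaussian period of
length $k$ and prime conductor $p$ equals the Mahler measure of a Laurent
polynomial depending only on $k$, up to an error $O(k^2p^{-1/\phi(k)})$. We give
a short, elementary and self-contained proof, with the smaller error
$6kp^{-1/\phi(k)}$. In a supplement, we show that the exponent of $p$ can be
doubled for $k\geq 3$.

The main proof uses the norm of a cyclotomic integer and a Fourier series in one
variable.
\end{abstract}

\maketitle

\section{Introduction}

How much does one have to know about the conjugates of a Gaussian period in
order to find its height? Cornelissen, Hokken and Ringeling \cite{CHR}
determined this height asymptotically from a quantitative equidistribution
theorem on a higher-dimensional torus. We show that it is enough to know the
first even moments of the conjugates, and these can be counted exactly.

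\subsection*{The periods}
Let $k$ and $n$ be positive integers such that $p=kn+1$ is prime. Put
$d=\phi(k)$, write $\zeta_N=e^{2\pi i/N}$, and choose $\nu\in\FF_p^*$ of order
$k$. The \emph{Gaussian periods} of length $k$ are
\[
\eta_a\coloneqq\sum_{r=0}^{k-1}\zeta_p^{a\nu^r}\qquad(a\in\FF_p),
\]
and we set $\alpha_{n,k}\coloneqq\eta_1$. As in \cite{CHR}, let $\kappa(n)$ be
the least $k$ for which $kn+1$ is prime, and put
$\alpha_n\coloneqq\alpha_{n,\kappa(n)}$ and
$\NN_k\coloneqq\{n\colon\kappa(n)=k\}$. Each $\NN_k$ is infinite, see
Remark~\ref{rem:infinite}.

\subsection*{The cyclovariety and the two Mahler measures}
For $\beta=b_1+b_2\zeta_k+\dots+b_d\zeta_k^{d-1}$ in $\Z[\zeta_k]$, write
$\x^\beta\coloneqq x_1^{b_1}\cdots x_d^{b_d}$. The \emph{cyclovariety} $C_k$ of
\cite{CHR} has the equation
\[
x_0+F_k(\x)=0,\qquad\text{where}\quad
F_k(\x)\coloneqq\sum_{r=0}^{k-1}\x^{\zeta_k^r}.
\]
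The (logarithmic) Mahler measure of a Laurent polynomial $P$ in $N$ variables is
the integral of $\log|P|$ over the unit torus $\T^N$ for the Haar probability
measure $\mu$. We write $\m(C_k)$ for that of $x_0+F_k$, and $\m(\alpha)$ for
that of the minimal polynomial of an algebraic integer $\alpha$. With
$\log^+t\coloneqq\log\max\{1,t\}$, Jensen's formula
$\int_{\T}\log|x-z|\,\dd\mu(x)=\log^+|z|$ gives
\begin{equation}\label{eq:jensen}
\m(\alpha)=\sum_{\alpha'}\log^+|\alpha'|
\qquad\text{and}\qquad
\m(C_k)=\int_{\T^d}\log^+|F_k|\,\dd\mu,
\end{equation}
where $\alpha'$ runs through the conjugates of $\alpha$.

\subsection*{The asymptotic formula}
The purpose of this note is to prove the following.

\begin{introtheorem}\label{main}
Whenever $p=kn+1$ is prime,
\begin{equation}\label{eq:main}
\Big|\frac{\m(\alpha_{n,k})}{n}-\m(C_k)\Big|\leq\frac{6k}{p^{1/d}}.
\end{equation}
For $k=1$, both Mahler measures are zero. For fixed $k\geq2$, we have
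$\m(C_k)>0$ and
\begin{equation}\label{eq:sim}
\m(\alpha_n)\sim\m(C_k)\cdot n\qquad(n\to+\infty,\ n\in\NN_k).
\end{equation}
\end{introtheorem}

This contains \cite[Theorem~B]{CHR}, which is the same statement for
$n\in\NN_k$, with the larger quantity
\[
\frac{4\sqrt3\,k(k+1)}{p^{1/d}}+\frac{2\log k}{p}
\]
on the right of \eqref{eq:main}.

The proof, in Section~\ref{sec:main}, has two steps. First, $|\eta_a|$ and
$|F_k(\x)|$ have the same even moments in all degrees below $p^{1/d}$. Secondly,
$\log^+$ is, on $[0,k]$, a sum of even polynomials, of which the $j$-th has
degree at most $2j$ and size $O(k/j^2)$. So the terms of degree below $p^{1/d}$
cause no error, and the others add up to $O(k/p^{1/d})$.

The proof in \cite[\S3.2]{CHR} rests on an estimate of Kowalski and Untrau
\cite[\S3]{KU} for a Wasserstein distance. That estimate is obtained by applying
an inequality of Bobkov and Ledoux to two measures on a $k$-dimensional torus
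and pushing the result forward to $\Cc$; the limit measure must then be
identified with the law of $F_k$. Here, two integrations by parts take the place
of these steps. What we retain is the norm argument of \cite[Lemma~3.3]{KU},
whose qualitative form goes back to Myerson \cite{Myerson}. The stabilisation of
the normalised power sums of periods of fixed length is known from the work of
Gupta and Zagier \cite{GZ} on their minimal polynomials; see also \cite{GLT} for
the fourth absolute moment. Comparing two measures through moments and
polynomial approximation is a standard technique (see, e.g., \cite[\S4]{KV}), as
is the way we bound Chebyshev coefficients \cite[Ch.~7]{Trefethen}. Our
contribution is the observation that these elementary tools suffice.

\subsection*{A better exponent}
The first open problem in \cite[\S10]{CHR} asks for a sharper error bound.
Theorem~\ref{main} improves the dependence on $k$. The following supplement,
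which plays no role in its proof, improves the dependence on $p$.

\begin{introtheorem}\label{second}
Whenever $p=kn+1$ is prime,
\[
\Big|\frac{k\,\m(\alpha_{n,k})+\log k}{p}-\m(C_k)\Big|
\leq\frac{6k(k+1)d}{p^{2/d}}.
\]
In particular, for $k\geq3$, the left hand side of \eqref{eq:main} is
$O_k(p^{-2/d})$.
\end{introtheorem}

For $k=2$, this gives
$\m(\alpha_{n,2})=\m(C_2)\,n+\frac12(\m(C_2)-\log2)+O(1/n)$, which is derived by
Euler--Maclaurin summation in \cite[\S3.4]{CHR}. For $k=3,4$, it proves the
bound $O(1/p)$ suggested by the numerical experiments in \cite[\S3.3]{CHR}. The
proof is a convexity argument, given in Section~\ref{sec:second}. We end with
two questions in Section~\ref{sec:open}.

\section{Moments and Chebyshev polynomials; proof of Theorem~\ref{main}}
\label{sec:main}

Both $|\eta_a|$ and $|F_k(\x)|$, for $\x\in\T^d$, lie in $[0,k]$. For a
continuous function $f$ on this interval, put
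\[
\err(f)\coloneqq\frac1p\sum_{a\in\FF_p}f(|\eta_a|)-\int_{\T^d}f(|F_k|)\,\dd\mu.
\]
Then $\err$ is linear and $|\err(f)|\leq2\max|f|$. We have to estimate
$\err(\log^+)$.

\subsection{Equality of moments}
Since $\nu$ has exact order $k$, it is a root modulo $p$ of the $k$-th
cyclotomic polynomial. Hence there is a ring homomorphism
$\rho\colon\Z[\zeta_k]\to\FF_p$ with $\rho(\zeta_k)=\nu$. The norm
$N(\beta)=N_{\Q(\zeta_k)/\Q}(\beta)$ of $\beta\in\Z[\zeta_k]$ is a rational
integer and a multiple of $\beta$ in $\Z[\zeta_k]$, so
\begin{equation}\label{eq:norm}
\rho(\beta)=0\quad\Longrightarrow\quad p\mid N(\beta).
\end{equation}

\begin{lemma}\label{lem:moments}
If $f$ is an even polynomial of degree less than $p^{1/d}$, then $\err(f)=0$.
\end{lemma}

\begin{proof}
We may take $f(t)=t^{2j}$ with $(2j)^d<p$. Multiplying out gives
\[
|\eta_a|^{2j}=\sum\zeta_p^{a\rho(\beta)}
\qquad\text{and}\qquad
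|F_k(\x)|^{2j}=\sum\x^\beta\quad(\x\in\T^d),
\]
where both sums run over all $2j$-tuples $(\omega_1,\dots,\omega_{2j})$ of
$k$-th roots of unity, and
\[
\beta=\omega_1+\dots+\omega_j-\omega_{j+1}-\dots-\omega_{2j}.
\]
The average of the first sum over $a$ counts the tuples with $\rho(\beta)=0$,
and the integral of the second counts those with $\beta=0$. These are the same
tuples. Indeed, each conjugate of $\beta$ has modulus at most $2j$, so
$|N(\beta)|\leq(2j)^d<p$. By \eqref{eq:norm}, $\rho(\beta)=0$ thus forces
$N(\beta)=0$, that is, $\beta=0$.
\end{proof}

\subsection{Expanding the logarithm}
The Chebyshev polynomial $T_{2j}$, defined by
$T_{2j}(\cos\theta)=\cos2j\theta$, is even, has degree $2j$, and is bounded by
$1$ in absolute value on $[-1,1]$.

\begin{lemma}\label{lem:series}
There is a uniformly convergent expansion
\[
\log^+t=\sum_{j\geq0}c_j\,T_{2j}(t/k)\quad(0\leq t\leq k),
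\qquad\text{with}\quad|c_j|\leq\frac{2k}{\pi j^2}\quad(j\geq1).
\]
\end{lemma}

\begin{proof}
The function $g(\theta)=\log^+|k\cos\theta|$ is continuous, even and
$\pi$-periodic; let $\sum_{j\geq0}c_j\cos2j\theta$ be its Fourier series. It
vanishes on $[\theta_0,\pi/2]$, where $\theta_0=\arccos(1/k)$. For $j\geq1$, we
integrate by parts twice, with zero boundary terms each time:
\begin{align*}
c_j&=\frac4\pi\int_0^{\theta_0}\log(k\cos\theta)\cos2j\theta\,\dd\theta
=\frac{2}{\pi j}\int_0^{\theta_0}\tan\theta\,\sin2j\theta\,\dd\theta\\
&=\frac{1}{\pi j^2}\int_0^{\theta_0}
\frac{\cos2j\theta-\cos2j\theta_0}{\cos^2\theta}\,\dd\theta.
\end{align*}
The last integral has absolute value at most $2\tan\theta_0\leq2k$. Hence the
Fourier series converges uniformly, and its sum is the continuous function $g$.
Now put $t=k\cos\theta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
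Apply $\err$ to the series in Lemma~\ref{lem:series}. By
Lemma~\ref{lem:moments}, only the terms with
$j\geq J\coloneqq\lceil p^{1/d}/2\rceil$ contribute. As
$\sum_{j\geq J}j^{-2}\leq J^{-2}+J^{-1}\leq2/J$, we get
\begin{equation}\label{eq:tail}
|\err(\log^+)|\leq2\sum_{j\geq J}\frac{2k}{\pi j^2}
\leq\frac{8k}{\pi J}\leq\frac{16k}{\pi p^{1/d}}.
\end{equation}

The conjugates of $\alpha\coloneqq\alpha_{n,k}$ are the $\eta_a$ with $a\neq0$.
Since $\zeta_p,\dots,\zeta_p^{p-1}$ are linearly independent over $\Q$, two of
these coincide exactly when their indices lie in the same coset of
$\langle\nu\rangle$. So there are $n$ conjugates, each occurring $k$ times.
Using $\eta_0=k$, \eqref{eq:jensen} and $k=(p-1)/n$, we find
\begin{equation}\label{eq:translate}
\err(\log^+)=\frac{k\,\m(\alpha)+\log k}{p}-\m(C_k)
=\frac{\m(\alpha)}{n}-\m(C_k)+\frac1p\Big(\log k-\frac{\m(\alpha)}{n}\Big).
\end{equation}
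Since $0\leq\m(\alpha)/n\leq\log k\leq k/2$, the last term lies between $0$ and
$k/(2p)$. Thus \eqref{eq:main} follows from \eqref{eq:tail} and
$16/\pi+1/2<6$.

If $k=1$, then $\alpha=\zeta_p$ and $F_1=x_1$, so both quantities in
\eqref{eq:jensen} vanish. If $k\geq2$, the continuous non-negative function
$\log^+|F_k|$ takes the value $\log k>0$ at $(1,\dots,1)$. Hence $\m(C_k)>0$,
and \eqref{eq:main} implies \eqref{eq:sim}.
\end{proof}

\begin{remark}\label{rem:infinite}
For completeness, we recall from \cite[\S2.2]{CHR} why \eqref{eq:sim} is not
vacuous. Take distinct primes $q_1,\dots,q_{k-1}>k$ with product $Q$, and an
integer $b$ with $q_i\mid ib+1$ for all $i$. Since
$i(kb+1)\equiv i-k\not\equiv0\pmod{q_i}$, the number $kb+1$ is coprime to $kQ$.
Dirichlet's theorem now provides infinitely many $n\equiv b\pmod Q$ with $kn+1$
prime. All large ones belong to $\NN_k$, because $q_i$ is then a proper divisor
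of $in+1$.
\end{remark}

\section{Convexity and a second order bound; proof of Theorem~\ref{second}}
\label{sec:second}

Theorem~\ref{main} is now proved. To obtain the better exponent, we move the
periods along random lines in the torus, and use that the corner of $\log^+$ is
a convex one.

\subsection{A convexity property}

\begin{lemma}\label{lem:convex}
Let $u(s)=\sum_{r=0}^{k-1}z_re^{isy_r}$ with $|z_r|=1$ and $y_r\in\R$. Then
\[
s\longmapsto\log^+|u(s)|+\frac{k+1}{2}\,s^2\sum_ry_r^2
\]
is convex on $\R$.
\end{lemma}

\begin{proof}
This is clear if $|u|$ is constant. Otherwise, since $|u|^2$ is real-analytic,
the points with $|u|=1$ are isolated, and $\log^+|u|$ is continuous and
piecewise smooth. At such a point it attains its minimum $0$, so its derivative
can only jump upwards. Where $|u|<1$ it vanishes, and where $|u|>1$ the
Cauchy--Schwarz inequality gives
\[
(\log|u|)''=\operatorname{Re}\Big(\frac{u''}{u}-\frac{(u')^2}{u^2}\Big)
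\geq-|u''|-|u'|^2\geq-(k+1)\sum_ry_r^2.\qedhere
\]
\end{proof}

\subsection{Smoothing}
We use the classical device of adding a random vector whose characteristic
function has compact support. It is of the same nature as the smoothing behind
Fourier bounds for Wasserstein distances, such as \cite[Theorem~1.2(7)]{KU}; the
gain in the exponent comes from Lemma~\ref{lem:convex}.

\begin{proof}[Proof of Theorem~\ref{second}]
Give $V=\Z[\zeta_k]\otimes\R$ the Euclidean structure for which
$\|\beta\|^2=\frac1d\sum_\sigma|\sigma(\beta)|^2$, with $\sigma$ running over
the embeddings of $\Q(\zeta_k)$ in $\Cc$. Roots of unity have length $1$. If
$\beta\neq0$ and $\rho(\beta)=0$, then \eqref{eq:norm} and the inequality of
arithmetic and geometric means give $\|\beta\|\geq|N(\beta)|^{1/d}\geq p^{1/d}$.
In a fixed orthonormal basis of $V$, such a $\beta$ therefore has a coordinate
of absolute value at least $L\coloneqq p^{1/d}/\sqrt d$.

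Let $Y$ be a random vector in $V$ whose coordinates in this basis are
independent, each with the Jackson density
\[
\frac{3L}{8\pi}\Big(\frac{\sin(Lt/4)}{Lt/4}\Big)^4.
\]
This has mass $1$, mean $0$ and variance $12/L^2$, because
$\int_\R v^{-4}\sin^4v\,\dd v=2\pi/3$ and $\int_\R v^{-2}\sin^4v\,\dd v=\pi/2$.
Its characteristic function is proportional to the fourfold convolution of the
indicator function of $[-L/4,L/4]$, so it vanishes outside $(-L,L)$.

Let $a$ be uniform in $\FF_p$ and independent of $Y$. For $s\in\R$, define a
random point $\x_s\in\T^d$ by
\[
\x_s^\beta=\zeta_p^{a\rho(\beta)}e^{is\langle\beta,Y\rangle}
\qquad(\beta\in\Z[\zeta_k]);
\]
this makes sense since the right hand side is a character in $\beta$. If
$|s|\geq1$ and $\beta\neq0$, then $\E(\x_s^\beta)=0$: the first factor has mean
zero if $\rho(\beta)\neq0$, and the second has mean zero if $\rho(\beta)=0$. A
measure on $\T^d$ is determined by its Fourier coefficients, so $\x_s$ has law
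$\mu$ for $|s|\geq1$. For $s=0$, we have $F_k(\x_s)=\eta_a$.

Apply Lemma~\ref{lem:convex} to $u(s)=F_k(\x_s)$, for which
$y_r=\langle\zeta_k^r,Y\rangle$ and $\E(y_r^2)=12/L^2$. Taking expectations, we
see that
\[
G(s)\coloneqq\E\big(\log^+|F_k(\x_s)|\big)-\m(C_k)+Ms^2,
\qquad M\coloneqq\frac{6k(k+1)}{L^2}=\frac{6k(k+1)d}{p^{2/d}},
\]
is convex. Moreover, $G(0)=\err(\log^+)$, and $G(s)=Ms^2$ for $|s|\geq1$. On
$[-1,1]$, the graph of $G$ lies below its chord and above its right-hand tangent
at $s=1$, so
\[
-M=G(1)-G'_+(1)\leq G(0)\leq\tfrac12\big(G(-1)+G(1)\big)=M.
\]
Both assertions now follow from \eqref{eq:translate}, since $d\geq2$ for
$k\geq3$.
\end{proof}

\section{Some open problems}\label{sec:open}

\begin{enumerate}
\item Is the exponent $2/d$ in Theorem~\ref{second} best possible when $d>2$?
\item Our bounds say nothing when $k$ grows and $p^{1/d}$ stays bounded, so they
do not settle \cite[Conjecture~9.2.2]{CHR}, where $k=\kappa(n)$ varies. How far
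beyond degree $p^{1/d}$ does Lemma~\ref{lem:moments} remain true for most
primes~$p$?
\end{enumerate}

\end{document}
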